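\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{theo}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[propo]{Definition}
\newtheorem{rema}[propo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Local systems of irregular twisted vertex operators]
{Local systems of irregular twisted vertex operators and the existence of twisted modules}
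\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Li's local systems of $\Z_T$-twisted vertex operators to operators with coefficients in any differential algebra $R$ over $\C((z))$. First, we classify these local systems and show that each is a vertex superalgebra acted on by the differential Galois group of $R$. Then we prove a converse. Every simple $C_2$-cofinite vertex operator algebra of CFT type, with any algebraic action of the differential Galois group of $\C((z))$, is realized by such operators. Thus twisted modules exist for every formal connection, including irregular and ramified ones, and the action need not be inner. As an application of the method, we prove that all twisted modules are completely reducible when the algebra is also rational and self-dual, and we count the irreducible ones.
\end{abstract}
\maketitle

\section{Introduction}
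In [Li2], H.-S. Li proved that a maximal space of mutually local fields in $z^{1/T}$ on a super vector space $M$ is a vertex superalgebra, that the monodromy is an automorphism of it, and that $M$ is a twisted module ([Li2], Theorem 3.14). Bakalov [B] extended this to fields involving $z^\alpha$ and $\log z$, which belong to the twisted modules for automorphisms of infinite order [H1]. Jiao, Mu and Wang [JMW] extended it to odd characteristic prime to $T$. In all these results the twisting has a regular singularity at $z=0$. Feigin and Lentner [FL] proposed to twist by an arbitrary connection on the punctured disc, and they constructed such modules for symplectic fermions. Iwane [I] has since given a general definition, and has treated the symplectic fermion and affine examples. In this paper we prove the local system theorem for arbitrary coefficients, and we prove that for $C_2$-cofinite algebras every twisting is realized.

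Let $K=\C((z))$ and let $R$ be a commutative $K$-algebra with a derivation extending $d/dz$. An \emph{$R$-twisted vertex operator} on $M$ is a self-local element of
\[F(M,R)=R\otimes_K\Hom(M,M((z))).\]
We first show that the local systems in $F(M,R)$ are exactly the spaces $R\otimes_KU$, with $U$ an untwisted local system. Each is a vertex superalgebra on which all differential automorphisms of $R$ over $K$ act, and $M$ is a twisted module (Theorem 3.3). Li's theorem is the case $R=\C((z^{1/T}))$. The proof is a short reduction to the untwisted theorem of [Li1]. It is in the spirit of the descent theory of Mader, Gannon and Pianzola [MGP].

The main case is the ring $\cR$ generated by $z^\alpha$, $\log z$ and the exponentials $e^\xi$, where $\xi$ is a polynomial in some $z^{-1/T}$. This ring contains the solutions of all linear differential equations over $K$. The symmetry of an $\cR$-twisted local system consists of a monodromy $g$ and a grading by the exponents $\xi$, which $g$ permutes. We call such a pair on a vertex operator algebra $V$ a \emph{twist}. Every connection $d/dz+A$ with $A\in\Der(V)\otimes K$ comes from a twist (Remark 3.9).

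Our main result is that \emph{a $C_2$-cofinite vertex operator algebra $V$ of CFT type has an irreducible twisted module for every twist} (Theorem 4.7). If $V$ is simple, it is therefore equivariantly isomorphic to an algebra of $\cR$-twisted vertex operators. For a single automorphism of finite order, existence is a theorem of Dong, Li and Mason [DLM]. Huang [H2] has addressed single automorphisms of arbitrary order by another method. For irregular twists, as far as we know, modules had been obtained only from explicit mode algebras or from inner actions.

As a special case, consider the triplet algebra $\mathcal W(p)$, $p\ge2$. Its automorphism group is $PSL_2(\C)$ and its weight one space is zero, so no nontrivial twist can be removed by a $\Delta$-operator. Theorem 4.7 gives an irreducible module for every $p$ and every formal $\mathfrak{sl}_2$-connection. The case $p=2$ is the subject of [FL].

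The proof starts from a linear functional on $V$ attached to the monodromy. It is obtained by degenerating a genus one trace, following the idea of [Z] and [DLM]. Li's regular representation ([Li3], [LS]) lets us modify this functional at finitely many points of the sphere, so that the connection acquires simple poles with integral residues. The new step is that these modifications can be made with pole orders bounded \emph{independently of the residues}. Integral residues are Zariski dense, and $C_2$-cofiniteness makes the existence of a bounded functional a closed condition. We may therefore let the poles collide. Confluence of poles is a familiar source of irregular singularities in conformal field theory ([GT], [FL]).

Li also proved complete reducibility, under a nilpotency condition, for modules over $L_{\mathfrak g}(\ell,0)$ twisted by an automorphism of finite order ([Li2], Theorem 5.11). Yang [Y] studied general automorphisms. We prove complete reducibility for all twisted modules and all twists of any simple, rational, $C_2$-cofinite, self-dual $V$ of CFT type (Theorem 5.3). This rests on a $\Delta$-operator of the kind predicted in [FL], on [CM], and on Han's recent theorem [Ha] that derivations of such $V$ are inner. For nonrational $V$ and irregular twists we do not know whether the number of irreducible modules is finite.

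Section 2 contains preliminaries. Section 3 treats local systems and twists. In Section 4 we prove the existence theorem, and in Section 5 we give the semisimple theory.

\section{Vertex superalgebras, connections and modules}
We use the definitions of [Li2] and [LL]. All modules are weak modules, with no grading or translation operator required. Automorphisms of a vertex operator algebra fix the Virasoro element, and derivations annihilate it.

For a super vector space $M$, put $F(M)=\Hom(M,M((z)))$. This is a vector space over $K=\C((z))$. Homogeneous $a,b\in F(M)$ are \emph{local} if $(z_1-z_2)^N[a(z_1),b(z_2)]_\pm=0$ for some $N$. In that case $(z_1-z_2)^Na(z_1)b(z_2)$ maps $M$ into $M[[z_1,z_2]][z_1^{-1},z_2^{-1}]$, and the product of [Li1] can be written (cf. [B]) as
\[Y(a,x)b=x^{-N}\big((z_1-z)^Na(z_1)b(z)\big)\big|_{z_1=z+x}.\tag{2.1}\]
It follows that for $f_1,f_2\in K$ the operators $f_1a$ and $f_2b$ are local, and
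\[Y(f_1a,x)(f_2b)=f_1(z+x)f_2(z)\,Y(a,x)b.\tag{2.2}\]
A \emph{local system} is a maximal graded subspace of $F(M)$ whose homogeneous elements are pairwise local. By maximality it is a $K$-subspace.

\begin{propo}\label{2.1}
{\rm[Li1]} A local system is a vertex superalgebra under (2.1), with vacuum $\mathrm{Id}_M$. A $V$-module structure on $M$ is the same as a homomorphism from $V$ to some local system on $M$.
\end{propo}

Let $V$ be a vertex operator algebra and let $L$ be a commutative algebra with a derivation $\p$. Extend $Y$ to $V\otimes L$ bilinearly over $L$. For a \emph{connection} $\nabla=\p+A$, with $A\in\Der(V)\otimes L$, set
\[Y^\nabla(s,x)t=Y(e^{x\nabla}s,x)t\qquad(s,t\in V\otimes L).\]
For $A=0$ this is the tensor product of $V$ with the commutative vertex algebra $(L,\p)$. An $L$-linear automorphism $h$ of $(V\otimes L,Y)$ with $h\nabla'=\nabla h$ carries $Y^{\nabla'}$ to $Y^\nabla$.

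\begin{defi}\label{2.2}
Let $c\in\C$. Suppose that $L$ contains $K'=\C(z)$ or $K'=\C((z-c))$, with $\p=d/dz$ on $K'$. Let $\cV\subset V\otimes L$ be a $K'$-subspace containing $\one$ and closed under $Y^\nabla$. A \emph{$\cV$-module at $c$} is a vector space $M$ with a linear map $s\mapsto Y_M(s,u)\in\Hom(M,M((u)))$ such that the image is local, $Y_M(\one,u)=\mathrm{Id}$, the product $Y^\nabla$ is carried to (2.1), and
\[Y_M(fs,u)=f(c+u)Y_M(s,u)\qquad(f\in K').\]
\end{defi}

By (2.2), a module at $c$ with $K'=\C(z)$ extends uniquely to $\C((z-c))\otimes_{\C(z)}\cV$.

Recall that $V$ is of \emph{CFT type} if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\C\one$. It is \emph{$C_2$-cofinite} if the vectors $a_{-2}b$ span a subspace of finite codimension.

\begin{propo}\label{2.3}
{\rm[GN]} Let $V$ be $C_2$-cofinite and of CFT type. For $n_0$ large and any homogeneous basis $\mathcal X$ of $V_1\oplus\dots\oplus V_{n_0}$, the space $V$ is spanned by the vectors $a^1_{-k_1}\cdots a^r_{-k_r}\one$ with $a^i\in\mathcal X$ and $k_1>\dots>k_r>0$.
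\end{propo}

In particular such a $V$ is finitely generated. For finitely generated $V$, the group $\Aut(V)$ is a linear algebraic group whose Lie algebra acts by derivations [DG].

\begin{lemma}\label{2.4}
Let $V$ be $C_2$-cofinite and of CFT type.

(a) Let $B$ be a commutative algebra, $\epsilon:B\to\C$ a homomorphism, and $\cN$ a $B$-submodule of $V\otimes B$. Suppose that for each $n$ there are an integer $k(n)$ and a basis of $V_n$ such that $\cN$ contains an element
\[a_{-k}b+(\text{terms of smaller weight})\]
for all $a$ in this basis, all homogeneous $b$ and all $k\ge k(n)$. If $\epsilon(\cN)=V$, then there is $f\in B$ with $\epsilon(f)=1$ and $fV\subset\cN$.

(b) If $\lambda$ is a semisimple derivation of $V$ with integral eigenvalues, then $L(0)+\lambda$ is bounded below on $V$.
\end{lemma}

{\bf Proof.} (a) Take $\mathcal X$ from the given bases and let $k_0=\max_{n\le n_0}k(n)$. Only finitely many monomials in Proposition 2.3 have $k_1<k_0$. Every other monomial is congruent modulo $\cN$ to terms of smaller weight. By induction on weight, $(V\otimes B)/\cN$ is a finitely generated $B$-module. Now apply Nakayama's lemma to the ideal $\ker\epsilon$.

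(b) Take $\mathcal X$ to consist of eigenvectors of $\lambda$. A monomial of length $r$ has weight at least $r(r+1)/2$. Its $\lambda$-eigenvalue is at least $-Cr$ for a constant $C$. $\Box$

\section{Local systems of $R$-twisted vertex operators}
Let $R\ne0$ be a commutative $K$-algebra with a derivation $\p$ extending $d/dz$. Let $\Gal(R)$ be the group of $K$-algebra automorphisms of $R$ that commute with $\p$.

\begin{defi}\label{3.1}
Put $F(M,R)=R\otimes_KF(M)$. The \emph{components} of an element are its coefficients in $F(M)$ with respect to a $K$-basis of $R$. Two homogeneous elements are \emph{local} if every component of one is local with every component of the other. Their product is defined by
\[Y(r\otimes a,x)(r'\otimes b)=(e^{x\p}r)\,r'\otimes Y(a,x)b.\tag{3.1}\]
An \emph{$R$-twisted vertex operator} is an element local with itself. An \emph{$R$-twisted local system} is a maximal local graded subspace of $F(M,R)$.
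\end{defi}

By (2.2), neither locality nor the product depends on the basis. The group $\Gal(R)$ acts on $F(M,R)$ through the first factor.

\begin{defi}\label{3.2}
Let a group $G$ act on $R$ through $\Gal(R)$, and on a vertex superalgebra $V$ by automorphisms. A \emph{$(G,R)$-twisted $V$-module} is a space $M$ with an even $G$-equivariant linear map $Y_M:V\to F(M,R)$ that has local image, sends $\one$ to $\mathrm{Id}_M$, and carries the product of $V$ to (3.1). Submodules and homomorphisms are taken with respect to the coefficients of all components.
\end{defi}

\begin{theo}\label{3.3}
The map $U\mapsto R\otimes_KU$ is a bijection from the local systems on $M$ to the $R$-twisted local systems on $M$. Each $R$-twisted local system is a vertex superalgebra on which $\Gal(R)$ acts by automorphisms, and $M$ is a faithful $(\Gal(R),R)$-twisted module for it.
\end{theo}

{\bf Proof.} If $U$ is a local system, then $R\otimes_KU$ is local, since all components lie in $U$. Conversely, the components of the homogeneous elements of a local subspace of $F(M,R)$ are pairwise local. By Zorn's lemma they lie in a local system $U$, and then the subspace lies in $R\otimes_KU$. Also, $R\otimes_KU\subset R\otimes_KU'$ implies $U\subset U'$. This proves the bijection.

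By Proposition 2.1, the tensor product $R\otimes_\C U$ of $(R,\p)$ and $U$ is a vertex superalgebra. The surjection $R\otimes_\C U\to R\otimes_KU$ preserves the vacuum, and by (3.1) it preserves all products. So the axioms hold in $R\otimes_KU$. The group $\Gal(R)$ preserves (3.1). The inclusion into $F(M,R)$ is the required twisted module structure. $\Box$

\begin{corol}\label{3.4}
Any set of mutually local homogeneous $R$-twisted vertex operators generates a vertex superalgebra. Giving a $(G,R)$-twisted $V$-module is equivalent to giving a $G$-equivariant homomorphism from $V$ to some $R$-twisted local system.
\end{corol}

\begin{rema}\label{3.5}
For $R=\C((z^{1/T}))$, the space $F(M,R)$ is Li's $F(M,T)$, and (3.1) is his product by [Li2], (2.33)--(2.34). Thus we recover Theorem 3.14, Corollary 3.15 and Proposition 3.17 of [Li2]. Adjoining all $z^\alpha$ and $\log z$ gives Bakalov's theorem for finite sums of fields polynomial in $\log z$. These are the fields that occur for locally finite automorphisms; [B] also allows unbounded powers of $\log z$.

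The proof of Theorem 3.3 also works over an algebraically closed field of characteristic $p>2$, for any finite Galois extension $R$ of $K$. One uses the case $T=1$ of [JMW] in place of Proposition 2.1. One replaces $e^{x\p}$ by the unique extension $R\to R[[x]]$ of $f(z)\mapsto f(z+x)$ given by Hensel's lemma. This allows Galois groups that are nonabelian or have order divisible by $p$.
\end{rema}

From now on $V$ is a vertex operator algebra and its modules are purely even.

\begin{propo}\label{3.6}
In Definition 3.2, let $\cV=(V\otimes R)^G$. Suppose that $R^G=K$ and that $R\otimes_K\cV\to V\otimes R$ is bijective. Then the category of $(G,R)$-twisted $V$-modules is isomorphic to the category of $(\cV,Y^\p)$-modules at $0$.
\end{propo}

{\bf Proof.} By (3.1), an equivariant homomorphism $V\to R\otimes_KU$ extends $R$-linearly to an equivariant homomorphism $V\otimes R\to R\otimes_KU$. Taking invariants gives a $K$-linear homomorphism $\cV\to U$. Conversely, such a map extends $R$-linearly to $R\otimes_K\cV=V\otimes R$, and we restrict it to $V$. These constructions are mutually inverse and preserve module homomorphisms. $\Box$

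Let $\Xi=\bigcup_{T\ge1}z^{-1/T}\C[z^{-1/T}]$, and put
\[\cR_0=\bigoplus_{\alpha\in\C/\Z}Kz^\alpha[\log z],\qquad \cR=\bigoplus_{\xi\in\Xi}\cR_0\,e^\xi,\]
with the evident product and derivation. The constants of $\cR$ are $\C$, and every linear differential system over $K$ has a fundamental matrix over $\cR$ ([PS], Section 3.2). The formal monodromy $\gamma\in\Gal(\cR)$ is given by
\[z^\alpha\mapsto e^{2\pi i\alpha}z^\alpha,\qquad\log z\mapsto\log z+2\pi i,\qquad e^\xi\mapsto e^{\gamma\xi}.\]
A character $t\in\Hom(\Xi,\C^\times)$ acts on $\cR_0e^\xi$ by the scalar $t(\xi)$. Let $\cG$ be the group generated by $\gamma$ and these characters. The characters have fixed ring $\cR_0$, and the fixed ring of $\gamma^T$ in $\cR_0$ is $\C((z^{1/T}))$. In particular $\cR^{\cG}=K$.

\begin{defi}\label{3.7}
A \emph{twist} of $V$ consists of a grading $V=\bigoplus_{\xi\in\Xi}V[\xi]$, compatible with all products and with the Virasoro element in $V[0]$, and an automorphism $g$ with $gV[\xi]=V[\gamma\xi]$. Then $\cG$ acts on $V$, with $\gamma$ acting as $g$ and $t$ acting on $V[\xi]$ as $t(\xi)$. A \emph{twisted $V$-module} is a $(\cG,\cR)$-twisted module for this action.
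\end{defi}

Thus $Y_M(ga)=\gamma Y_M(a)$, and $Y_M(a)\in e^\xi F(M,\cR_0)$ for $a\in V[\xi]$. The twist is \emph{irregular} if $V\ne V[0]$.

Given $\sigma\in\Aut(V)$ with $\sigma^T=1$, we write $w=z^{1/T}$ and $\zeta=e^{2\pi i/T}$. We let $\Gamma$ be the group generated by $\sigma\otimes\gamma$, where $\gamma w=\zeta w$. Fix a homogeneous basis of $V$ consisting of eigenvectors of $\sigma$. For $a$ in this basis with $\sigma a=\zeta^{-j}a$ and $0\le j<T$, we call $a\otimes w^j$ a \emph{basic section}. The basic sections form a basis of $(V\otimes\C((w)))^\Gamma$ over $K$, and of $(V\otimes\C(w))^\Gamma$ over $\C(z)$.

\begin{propo}\label{3.8}
Let $V$ be finitely generated, with a twist. Then $g=\sigma e^{-2\pi iD}$, where $\sigma^T=1$ for some $T$ and $D$ is a derivation commuting with $\sigma$. There are a torus $S\subset\Aut(V)$, normalized by $\sigma$ and commuting with $D$, and a $\Gamma$-invariant element $E\in\fs\otimes w^{-1}\C[w^{-1}]$, where $\fs=\mathrm{Lie}(S)$, such that the twisted $V$-modules are the modules at $0$ for
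\[(V\otimes\C((w)))^\Gamma,\qquad\nabla=\p+D/z-\p E.\]
\end{propo}

{\bf Proof.} The exponents occurring in $V$ generate a finitely generated group $\Lambda$. The characters act through the torus $S=\Hom(\Lambda,\C^\times)$, which is normalized by $g$.

The Zariski closure $H$ of $\langle g\rangle$ is commutative, so it is the product of its identity component $H^0$ and a finite group. Hence $g=\sigma e^{-2\pi iD}$, with $\sigma\in H$ of finite order $T$ and $D\in\mathrm{Lie}(H)$. The connected group $H^0$ normalizes $S$, so it centralizes $S$. Thus $D$ preserves each $V[\xi]$, and $\sigma V[\xi]=V[\gamma\xi]$. In particular $\gamma^T$ fixes $\Lambda$, so $\Lambda\subset w^{-1}\C[w^{-1}]$. Let $E$ act on $V[\xi]$ as multiplication by $\xi$.

The operator $\Psi=e^{-E}z^D$ is an automorphism of $(V\otimes\cR,Y)$. It satisfies
\[\p\Psi=\Psi\nabla,\qquad(g\otimes\gamma)\Psi=\Psi(\sigma\otimes\gamma),\qquad(t\otimes t)\Psi=\Psi(1\otimes t).\]
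So $\Psi$ maps $(V\otimes\C((w)))^\Gamma$ onto $(V\otimes\cR)^{\cG}$ and carries $Y^\nabla$ to $Y^\p$. The images of the basic sections form an $\cR$-basis of $V\otimes\cR$. Now apply Proposition 3.6. $\Box$

\begin{rema}\label{3.9}
Every connection occurs. Let $V$ be finitely generated and $A\in\Der(V)\otimes K$. Let $\tilde V$ be the kernel of $\p+A$ on $V\otimes\cR$. It is a vertex operator algebra over $\C$ with $\tilde V\otimes\cR=V\otimes\cR$. The action of $\cG$ on $\cR$ defines a twist of $\tilde V$, and
\[((\tilde V\otimes\cR)^{\cG},\p)=(V\otimes K,\p+A).\]
Since $V$ is finitely generated, the isomorphism $\tilde V\otimes\cR\cong V\otimes\cR$ is defined over a finitely generated subalgebra of $\cR$. Specializing at a closed point gives $\tilde V\cong V$. Thus the modules at $0$ for $(V\otimes K,\p+A)$ are the twisted modules for a twist of $V$.
\end{rema}

\section{Twisted modules for $C_2$-cofinite vertex operator algebras}
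Until Theorem 4.7, $V$ is simple, $C_2$-cofinite and of CFT type. All $V$-valued functions take values in finite-dimensional subspaces.

\subsection{Functionals on the torus and the cylinder}
Set $Y[a,x]=Y(e^{xL(0)}a,e^x-1)$. By [Z], Section 4.2, this defines a vertex operator algebra isomorphic to $V$. Its grading operator $L[0]$ commutes with $\Aut(V)$, and we write $V_{[n]}$ for its weight spaces. In this subsection Lemma 2.4 is applied to this structure. For $f$ meromorphic at $x=0$, put
\[r(f,b)=\Res_xY[f(x),x]b.\]
Fix $\theta\in\Aut(V)$. The first lemma is a form of the trace recursion of [Z] and [DLM].

\begin{lemma}\label{4.1}
Let $0<|q_0|<1$, and suppose that no $q_0^k$ with $k\ne0$ is an eigenvalue of $\theta$. Consider the meromorphic functions $G:\C^\times\to V$ with poles in $q_0^{\Z}$ and $G(q_0y)=\theta G(y)$. The vectors $r(G(e^x),b)$, $b\in V$, do not span $V$.
\end{lemma}

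{\bf Proof.} Write $c_k^+$ and $c_k^-$ for the coefficients of $y^k$ in the Laurent expansions of a function just outside and just inside the unit circle. The equation $G(qy)=\theta G(y)$ gives
\[c_k^-=q^{-k}\theta c_k^+\qquad(k\in\Z).\tag{4.1}\]

Let $G_0$ be a $V$-valued rational function, regular on $\mathbb P^1\setminus\{1\}$, with $G_0(0)=\theta G_0(\infty)$. The function $\rho(k)=\Res_{y=1}y^{-k-1}G_0(y)$ is a polynomial in $k$. The two expansions of $G_0$ are $G_0(\infty)+\sum_{k<0}\rho(k)y^k$ and $G_0(0)-\sum_{k>0}\rho(k)y^k$. Hence the unique function $G_0+\sum_{k\ne0}e_ky^k$ satisfying (4.1) is
\[G=G_0+\sum_{k>0}q^k(q^k-\theta)^{-1}\rho(k)y^k+\sum_{k>0}q^k\theta(1-q^k\theta)^{-1}\rho(-k)y^{-k}.\tag{4.2}\]
Every function in the statement is the value of such a $G$ at $q=q_0$. Indeed, take for $G_0$ its principal part at $1$ plus a suitable constant; then (4.1) for $k=0$ gives $G_0(0)=\theta G_0(\infty)$.

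Let $B$ be the ring of functions meromorphic on $|q|<1$ and holomorphic at $q_0$, and let $\epsilon$ be evaluation at $q_0$. The series (4.2) converges for $|q|<|y|<|q|^{-1}$, locally uniformly in $q$ off a discrete set that contains neither $0$ nor $q_0$. So $r(G(e^x),b)\in V\otimes B$. Let $\cN$ be the submodule generated by these elements. The choice $G_0=y(y-1)^{-k}a$, with $a\in V_{[n]}$ and $k\ge2$, shows that $\cN$ satisfies the hypothesis of Lemma 2.4(a).

Write $Y(y^{L(0)}a,y)=\sum_ko_k(a)y^{-k}$, so that $o_k(a)$ lowers weights by $k$. Embed $B$ in $\C((q))$ and define a $B$-linear functional by
\[Z(v)=\tr_Vo_0(v)\theta q^{L(0)}\qquad(v\in V).\]
Each coefficient of (4.2) in powers of $q$ is rational in $y$, with poles only at $0,1,\infty$. The Jacobi identity, applied to these coefficients, gives
\[o_0(r(G(e^x),b))=\sum_k\big(o_k(c_k^+)o_{-k}(b)-o_{-k}(b)o_k(c_k^-)\big).\]
After we multiply by $\theta q^{L(0)}$ and take traces, the $k$-th terms are $O(q^{|k|})$. By cyclicity,
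\[\tr o_k(a)o_{-k}(b)\theta q^{L(0)}=q^{-k}\tr o_{-k}(b)o_k(\theta a)\theta q^{L(0)}.\]
So (4.1) implies $Z(\cN)=0$.

If the lemma were false, then $\epsilon(\cN)=V$. Lemma 2.4(a) would give $f\ne0$ with $f\one\in\cN$. But $Z(f\one)=f\cdot\tr_V\theta q^{L(0)}\ne0$. $\Box$

\begin{propo}\label{4.2}
Consider the meromorphic functions $f:\C\to V$ with poles in $2\pi i\Z$ and $f(x+2\pi i)=\theta f(x)$, which decay exponentially as $\mathrm{Re}\,x\to\pm\infty$, uniformly for bounded $\mathrm{Im}\,x$. There is a nonzero $\varphi_0\in V^*$ that annihilates $r(f,b)$ for all such $f$ and all $b\in V$.
\end{propo}

{\bf Proof.} For $\ell>0$ put $f_\ell(x)=\sum_{m\in\Z}f(x+m\ell)$, and let $O_\ell$ be the span of all $r(f_\ell,b)$. Set $q_0=e^{-4\pi^2/\ell}$ and $c=-i\ell/2\pi$. Then $G(e^x)=c^{-L[0]}f_\ell(cx)$ defines a function with poles in $q_0^\Z$ and $G(q_0y)=\theta G(y)$. Moreover,
\[c^{L[0]}r(G(e^x),b)=c^{-1}r(f_\ell,c^{L[0]}b).\]
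By Lemma 4.1, $O_\ell\ne V$ for all but countably many $\ell$. Choose $\ell_j\to\infty$ with $O_{\ell_j}\ne V$.

Let $B$ be the ring of convergent sequences, and let $\epsilon$ be the limit. Near $x=0$ the function $f_\ell-f$ is holomorphic and tends uniformly to $0$. So the sequence $(r(f_{\ell_j},b))_j$ lies in $V\otimes B$ and has limit $r(f,b)$. Let $\cN$ be the submodule generated by these sequences.

Write $\theta=e^{2\pi iJ}$ on $V_{[n]}$. For $a\in V_{[n]}$ and $k$ large in terms of $n$, the function
\[f(x)=e^{\lfloor k/2\rfloor x}(e^x-1)^{-k}e^{xJ}a\]
is one of those considered, and its leading term at $0$ is $ax^{-k}$. So Lemma 2.4(a) applies. If the vectors $r(f,b)$ spanned $V$, some sequence tending to $1$ would multiply $V$ into $\cN$. Then $O_{\ell_j}=V$ for large $j$, a contradiction. $\Box$

\subsection{The regular representation}
Fix a twist, with $\sigma,T,D,S,E$ as in Proposition 3.8. Put
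\[\cV=(V\otimes\C(w))^\Gamma,\qquad\cV_n=(V_n\otimes\C(w))^\Gamma.\]
We call $s\in\cV$ \emph{regular at} $c\in\mathbb P^1$ if it has no pole at any point $w$ with $w^T=c$. Such an $s$ is a combination of basic sections whose coefficients are regular at $c$.

Let $A\in\Der(V)\otimes\C(w)$ be $\Gamma$-invariant, and let $\nabla=\p+A$. Suppose that $A$ is regular at a point $w_0\in\C^\times$. Put $c=w_0^T$ and expand at $w_0$ in $u=z-c$. The solution of
\[P'(u)=P(u)A,\qquad P(0)=1\]
is a weight-preserving automorphism of $V\otimes\C[[u]]$, since $A$ takes values in derivations. The map $s\mapsto P(u)s(u)$ identifies $(\C((u))\otimes_{\C(z)}\cV,\nabla)$ with $(V\otimes\C((u)),\p)$. Hence the $\cV$-modules at $c$ are the ordinary $V$-modules, through
\[Y_M(s,u)=Y_M(P(u)s(u),u).\tag{4.3}\]

Assume that $A$ is regular at $w_0=1$. Then $V$ is a $\cV$-module at $1$. For $\varphi\in V^*$, $s\in\cV$ and $b\in V$, put
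\[\langle\varphi|s|b\rangle=\varphi(Y_V(s,u)b)\in\C((u)),\qquad u=z-1.\]
Let $\cD(A)$ be the space of all $\varphi$ with the following property. For each $s$, the series $\langle\varphi|s|b\rangle$ are expansions of rational functions of $z$, whose poles on $\mathbb P^1\setminus\{1\}$ are bounded by a divisor independent of $b$. For $c\in\C\setminus\{1\}$ and $\varphi\in\cD(A)$, define $Y_c(s,y)\varphi\in V^*((y))$ by
\[(Y_c(s,y)\varphi)(b)=\text{the expansion of }\langle\varphi|s|b\rangle\text{ in }y=z-c.\]
The next result adapts the construction of [Li3] and [LS].

\begin{propo}\label{4.3}
The space $\cD(A)$ is a $\cV$-module at $c$ under $Y_c$. Let $\psi$ be a coefficient of $Y_c(s,y)\varphi$, let $t\in\cV$, and let $c'\in\mathbb P^1\setminus\{1,c\}$. Any bound for the pole orders at $c'$ of all $\langle\varphi|t|b\rangle$ is also a bound for those of all $\langle\psi|t|b\rangle$.
\end{propo}

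{\bf Proof.} Choose a polynomial $f_s(z)$ with $f_s(1)\ne0$, and an integer $d_s$, such that every $f_s\langle\varphi|s|b\rangle$ is a Laurent polynomial in $u$ of degree at most $d_s$. Choose $f_t,d_t$ in the same way. Let $N$ be an order of locality for $Y_V(s,u)$ and $Y_V(t,u)$. With $z_i=1+u_i$, put
\[\Phi=(z_1-z_2)^N\varphi(Y_V(s,u_1)Y_V(t,u_2)b)=(z_1-z_2)^N\varphi(Y_V(t,u_2)Y_V(s,u_1)b).\]
This lies in $\C[[u_1,u_2]][u_1^{-1},u_2^{-1}]$. The first expression shows that $f_s(z_1)\Phi$ has degree at most $d_s+N$ in $u_1$. The second shows that $f_t(z_2)\Phi$ has degree at most $d_t+N$ in $u_2$. Hence $f_s(z_1)f_t(z_2)\Phi$ is a Laurent polynomial in $u_1,u_2$.

The series $\langle\varphi|s|Y_V(t,u_2)b\rangle$ is therefore the expansion of the rational function $\Phi/(z_1-z_2)^N$ in $\C(z_1)((u_2))$. Put $y_i=z_i-c$. Since $z_1-z_2$ does not vanish at $(c,1)$, the expansions in $y_1$ and in $u_2$ commute. Thus, if $\psi$ is the coefficient of $y_1^j$ in $Y_c(s,y_1)\varphi$, then $\langle\psi|t|b\rangle$ is the coefficient of $y_1^j$ in
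\[\Phi/(z_1-z_2)^N\in\C(z_2)((y_1)).\]
This coefficient is a linear combination of the functions $\Phi_i(z_2)(z_2-c)^{-N-l}$. Here $\Phi_i$ is the coefficient of $y_1^i$ in $\Phi$, $i+l=j$, and $0\le l\le j+\deg f_s$. It follows that $\psi\in\cD(A)$, and that the bounds given by $f_t,d_t$ persist away from $c$, including at $\infty$.

It also follows that $(Y_c(t,y_2)Y_c(s,y_1)\varphi)(b)$ is the expansion of $\Phi/(z_1-z_2)^N$ in $\C((y_2))((y_1))$. Exchange the roles of $s$ and $t$. We see that both orders of the product, multiplied by $(y_1-y_2)^N$, equal the expansion of $\Phi$ at $(c,c)$. This is locality. Since $V$ is a module at $1$, we have
\[x^N\langle\varphi|Y^\nabla(s,x)t|b\rangle=\Phi(z+x,z).\]
Expanding this identity at $z=c$ shows that $Y_c$ carries $Y^\nabla$ to (2.1). The remaining conditions of Definition 2.2 are immediate. $\Box$

Let $A_0=D/z$, and let $\varphi_0$ be given by Proposition 4.2 for $\theta=e^{2\pi iD}\sigma^{-1}$.

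\begin{lemma}\label{4.4}
We have $\varphi_0\in\cD(A_0)$. There are integers $d(n)\ge0$ with the following property. If $s\in\cV_n$ is regular at $c\ne1$, then $\langle\varphi_0|s|b\rangle$ is regular at $c$ when $c\ne0,\infty$, and has a pole of order at most $d(n)$ when $c=0,\infty$.
\end{lemma}

{\bf Proof.} Here $P(u)=z^D$. For a basic section $s=a\otimes w^j$ with $a\in V_n$, the substitution $z=e^x$ gives
\[\Res_uz^du^{-k}Y_V(s,u)b=r(f,b),\qquad f(x)=\frac{e^{(d+1-n+j/T)x}e^{xD}a}{(e^x-1)^k}.\]
Since $\sigma^{-1}a=\zeta^ja$, we have $f(x+2\pi i)=\theta f(x)$. If $d$ and $k-d$ are large in terms of $n$, then $f$ decays exponentially at both ends. So for a suitable $d$, the series $z^d\langle\varphi_0|s|b\rangle$ is a Laurent polynomial in $u$ whose degree is bounded in terms of $n$. The lemma follows by $\C(z)$-linearity. $\Box$

\subsection{Confluence and the existence theorem}
Choose $m\ge2$ such that $E$ has degree less than $mT$ in $w^{-1}$. Let $\Omega$ be the space of $\Gamma$-invariant forms $\beta(w)\,dw$, where $\beta\in\fs[w]$ has degree at most $mT-2$. Let $X$ be the irreducible affine variety of pairs $p=(Q,\beta\,dw)$, where $Q\in\C[z]$ is monic of degree $m$ with $Q(1)\ne0$, and $\beta\,dw\in\Omega$. Put
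\[\eta_p=\frac{\beta(w)\,dw}{Q(w^T)},\qquad A_p=A_0+\frac{\eta_p}{dz},\qquad\nabla_p=\p+A_p.\]
The form $\eta_p$ is regular at $w=\infty$. The connection of Proposition 3.8 is $\nabla_{p_*}$ for
\[p_*=(z^m,-z^m\,dE).\]
Call $p$ \emph{integral} if $Q$ has distinct nonzero roots and all residues of $\eta_p$ lie in the cocharacter lattice of $S$.

\begin{lemma}\label{4.5}
The integral points are Zariski dense in $X$.
\end{lemma}

{\bf Proof.} Fix $Q$ with distinct nonzero roots $c_1,\dots,c_m$, and choose $w_i$ with $w_i^T=c_i$. The forms $\eta_p$ with this $Q$ are exactly the invariant forms on $\mathbb P^1$ with at most simple poles, all lying above the $c_i$. By the residue theorem, taking the residues $\lambda_i$ at the $w_i$ identifies $\Omega$ with
\[\Big\{(\lambda_i)\in\fs^m\ :\ \sum_{i=1}^m\sum_{k=0}^{T-1}\sigma^k\lambda_i\sigma^{-k}=0\Big\}.\]
Since $\sigma$ preserves the cocharacter lattice, this subspace is defined over $\mathbb Q$. Its lattice points are therefore Zariski dense in it. The polynomials $Q$ considered are also dense. $\Box$

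Let $Y^p_V$ be the action (4.3) on $V$ at $w_0=1$ for the connection $\nabla_p$. For a basic section $s\in\cV_n$, a vector $b\in V$, and $k\ge k(n):=2d(n)+mn+3$, put
\[r_p(s,b,k)=\Res_uu^{-k}z^{d(n)}Q(z)^n\,Y_V^p(s,u)b.\tag{4.4}\]
The integers $d(n)$ and $k(n)$ do not depend on $p$.

\begin{propo}\label{4.6}
If $p$ is integral, the vectors (4.4) do not span $V$.
\end{propo}

{\bf Proof.} Keep the notation $c_i,w_i,\lambda_i$. Since the residues are cocharacters,
\[h(w)=\exp\int_0^w\eta_p\]
is a rational function with values in $S$. It commutes with $\Gamma$ and satisfies $h\nabla_p=(\p+A_0)h$. It is regular and invertible except above the $c_i$; in particular this holds at $0$ and $\infty$. At $w_i$ it equals $u^{\lambda_i}$ times an element of $S(\C[[u]])$, where $u=z-c_i$.

By Lemma 2.4(b), we can choose an eigenvector $v_i\ne0$ of $L(0)+\lambda_i$ with the least eigenvalue. If $a\in V_n$ and $\lambda_ia=ea$, then $a_k$ changes this eigenvalue by $n+e-k-1$. So $a_kv_i=0$ for $k+1>n+e$. Hence
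\[Y(u^{\lambda_i}a,u)v_i\in u^{-n}V[[u]]\qquad(a\in V_n).\tag{4.5}\]
The exponent on the right does not depend on $\lambda_i$.

By Proposition 4.3 and (4.3), each point $w_i$ makes $\cD(A_0)$ an ordinary $V$-module. The corresponding operator $P_i(u)=(z/c_i)^D$ commutes with $S$. Using the $i$-th module structure at the $i$-th step, define
\[\varphi_i=(v_i)_{-1}\varphi_{i-1}\qquad(1\le i\le m).\]
The functional $\varphi_i$ is a finite linear combination of coefficients of series $Y_{c_i}(s,y)\varphi_{i-1}$. By Proposition 4.3, the $i$-th step preserves all pole bounds away from $c_i$.

In particular, by Lemma 4.4, $\langle\varphi_{i-1}|s|b\rangle$ is regular at $c_i$ whenever $s$ is. So in the $i$-th module structure we have $a_k\varphi_{i-1}=0$ for all $a\in V$ and $k\ge0$. Therefore $\iota_i(v)=v_{-1}\varphi_{i-1}$ is a homomorphism of $V$-modules ([LL], Proposition 4.7.7). If $\varphi_{i-1}\ne0$, then $\iota_i$ is injective because $V$ is simple. By induction, $\varphi_m\ne0$.

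Let $s\in\cV_n$ be regular at $c_i$. Then $P_i(u)h(u)s(u)\in u^{\lambda_i}V_n[[u]]$, and
\[Y_{c_i}(hs,u)\varphi_i=\iota_i\big(Y(P_i(u)h(u)s(u),u)v_i\big).\]
By (4.5), $\langle\varphi_i|hs|b\rangle$ has a pole of order at most $n$ at $c_i$, for every $b$. The later steps preserve this bound. At all other points $c\ne1$, the operator $h$ preserves regular sections, so the bounds of Lemma 4.4 hold for $\langle\varphi_m|hs|b\rangle$.

Now let $s\in\cV_n$ be basic. It is regular on $\C$, and $z^{-1}s$ is regular at $\infty$. We conclude that
\[z^{d(n)}Q(z)^n\langle\varphi_m|hs|b\rangle\]
is a Laurent polynomial in $u=z-1$ of degree at most $2d(n)+mn+1$.

Finally, the operator $P(u)$ at $w_0=1$ for $\nabla_p$ is $h(1)^{-1}z^Dh$. Thus $\varphi=\varphi_m\circ h(1)$ satisfies
\[\varphi(Y^p_V(s,u)b)=\langle\varphi_m|hs|h(1)b\rangle.\]
So $\varphi$ is a nonzero functional annihilating all the vectors (4.4). $\Box$

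\begin{theo}\label{4.7}
Let $V$ be a $C_2$-cofinite vertex operator algebra of CFT type. For every twist of $V$ there is an irreducible twisted $V$-module $M$. If $V$ is simple, then $Y_M$ is a $\cG$-equivariant isomorphism of $V$ onto a vertex algebra of $\cR$-twisted vertex operators on $M$.
\end{theo}

{\bf Proof.} Proper ideals of $V$ are graded and have no component of weight zero. Their sum $I$ is therefore proper, and it is stable under $\Aut(V)$. A twisted $V/I$-module is a twisted $V$-module, and the case $V/I=\C$ is trivial. So we may assume that $V$ is simple.

Let $B=\C[X]$, in which $Q(1)$ is a unit. The Taylor coefficients of $A_p$ at $w=1$ are regular functions of $p$, and hence so are those of $P(u)$. So each vector (4.4) defines an element of $V\otimes B$. For $s=a\otimes w^j$ and homogeneous $b$, it has the form
\[Q(1)^na_{-k}b+(\text{terms of smaller weight}).\]
Apply Lemma 2.4(a) to the submodule generated by these elements, with $\epsilon$ the evaluation at $p_*$. Suppose that the vectors $r_{p_*}(s,b,k)$ span $V$. Then there is a nonzero $f\in B$ such that the vectors $r_p(s,b,k)$ span $V$ whenever $f(p)\ne0$. This contradicts Lemma 4.5 and Proposition 4.6.

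Hence some $\varphi\ne0$ annihilates every $r_{p_*}(s,b,k)$. For each basic $s\in\cV_n$, the series $z^{d(n)+mn}\varphi(Y^{p_*}_V(s,u)b)$ is then a Laurent polynomial in $u$ of degree less than $k(n)$. So $\varphi\in\cD(A_{p_*})$.

By Proposition 4.3, $\cD(A_{p_*})$ is a nonzero $\cV$-module at $0$. It extends to a module for $K\otimes_{\C(z)}\cV=(V\otimes\C((w)))^\Gamma$. By Proposition 3.8 it is a twisted $V$-module. The submodule generated by $\varphi$ has an irreducible quotient $M$, by Zorn's lemma. The kernel of $Y_M$ is an ideal not containing $\one$, so it is zero. $\Box$

By Remark 3.9 we have:

\begin{corol}\label{4.8}
Let $V$ be $C_2$-cofinite and of CFT type. For every $A\in\Der(V)\otimes\C((z))$, there is an irreducible module at $0$ for $(V\otimes\C((z)),\p+A)$.
\end{corol}

The triplet algebras $\mathcal W(p)$ are simple, $C_2$-cofinite and of CFT type [AM], with automorphism group $PSL_2(\C)$ [ALM]. So Corollary 4.8 applies to them for all $p\ge2$ and all $A\in\mathfrak{sl}_2((z))$.

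\section{The semisimple twisted module theory for rational vertex operator algebras}
We begin with an extension of Li's $\Delta$-operator ([Li2], Proposition 5.4), whose formula comes from taking $h$ proportional to $z^{-1}$. An operator of this kind is expected in [FL]; see also [FB], Chapter 7, and [I]. We claim no priority for it, and we include the proof that we need.

\begin{propo}\label{5.1}
Let $V$ be of CFT type and let $\sigma^T=1$. Let $\mathfrak a\subset V_1$ be a $\sigma$-stable abelian Lie subalgebra, and let $h\in(\mathfrak a\otimes\C((w)))^\Gamma$. Put $\nabla=\p+h_0$ and
\[\Delta=e^{\nu(z)},\qquad\nu(z)=\sum_{n\ge1}\frac{(\p^{n-1}h)_n}{n!},\]
where subscripts denote modes on $V$. Then $\Delta$ is a $K$-linear bijection of $(V\otimes\C((w)))^\Gamma$ which fixes $\one$ and carries $Y^\p$ to $Y^\nabla$.
\end{propo}

{\bf Proof.} The operator $\nu(z)$ lowers weights and commutes with $\Gamma$, so $\Delta$ is well defined and invertible. The nonnegative modes of elements of $\mathfrak a$ commute with each other. Put
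\[I(x)=\sum_{n\ge1}\frac{x^n}{n!}(\p^{n-1}h)_0.\]
Then $e^{x\nabla}s=e^{I(x)}s(z+x)$. The commutator formula gives
\begin{align*}
[\nu(z),Y(a,x)]&=\sum_{n\ge1}\sum_{i=0}^n\frac{x^{n-i}}{i!\,(n-i)!}\,Y((\p^{n-1}h)_ia,x)\\
&=Y\big((I(x)+\nu(z+x))a,x\big).
\end{align*}
We may exponentiate this identity, because $I(x)$ is divisible by $x$ and $\nu$ is locally nilpotent. We obtain
\[\Delta Y(s(z+x),x)t=Y\big(e^{I(x)}e^{\nu(z+x)}s(z+x),x\big)\Delta t=Y^\nabla(\Delta s,x)\Delta t.\qquad\Box\]

We recall three results. The first is from a recent preprint.

\begin{propo}\label{5.2}
Let $V$ be simple, rational, $C_2$-cofinite, self-dual and of CFT type. Let $\sigma$ be an automorphism of finite order.

(a) {\rm([Ha], Theorem 1.1)} The map $h\mapsto h_0$ is an isomorphism of Lie algebras $V_1\to\Der(V)$.

(b) {\rm(A consequence of [CM]; see [Zy], Proposition 2.4)} Every weak $\sigma$-twisted $V$-module is a direct sum of irreducible ordinary ones.

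(c) {\rm([DLM], together with (b))} The number of irreducible $\sigma$-twisted $V$-modules equals the number of $\sigma$-stable irreducible $V$-modules.
\end{propo}

\begin{theo}\label{5.3}
Let $V$ be simple, rational, $C_2$-cofinite, self-dual and of CFT type. For every twist of $V$, every twisted $V$-module is completely reducible. Up to equivalence, the number of irreducible twisted modules is finite and equals the number of $g$-stable irreducible $V$-modules.
\end{theo}

{\bf Proof.} Use the notation of Proposition 3.8. The isomorphism in Proposition 5.2(a) commutes with $\Aut(V)$. So $\fs+\C D$ is the image of a $\sigma$-stable abelian subalgebra $\mathfrak a\subset V_1$, and $D/z-\p E=h_0$ for some $h\in(\mathfrak a\otimes\C((w)))^\Gamma$.

By Propositions 3.8 and 5.1, the category of twisted modules is isomorphic to the category of modules at $0$ for $((V\otimes\C((w)))^\Gamma,Y^\p)$. By Proposition 3.6 with $R=\C((w))$, these are the weak $\sigma^{-1}$-twisted modules in the convention of [Li2]. Now apply Proposition 5.2(b) and (c).

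Finally, $D$ is the zero mode of a vector in $V_1$, so $e^{2\pi iD}$ stabilizes every irreducible $V$-module. Hence $\sigma^{-1}$ and $g$ stabilize the same irreducible modules. $\Box$

A derivation of $L_{\mathfrak g}(\ell,0)$ is determined by its restriction to the weight one space $\mathfrak g$, and is therefore inner. So the following extension of [Li2], Theorem 5.11, does not depend on [Ha].

\begin{corol}\label{5.4}
Let $\mathfrak g$ be a finite-dimensional simple Lie algebra and $\ell$ a positive integer. For every twist of $L_{\mathfrak g}(\ell,0)$, every twisted module is completely reducible. The number of irreducible ones equals the number of dominant integral weights of level $\ell$ fixed by the diagram automorphism induced by $g$.
\end{corol}

\end{document}
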